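# Stable chimera states and extensive chaos in Stuart-Landau ensembles: exact results for nonlinear global coupling

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Identical oscillators that are treated identically need not behave alike. Populations of chemical oscillators [1] and of metronomes [2] can divide into a synchronized and a desynchronized part, a so-called chimera state. The oxide layer on an illuminated silicon electrode does so spontaneously. Schmidt, Schönleber, García-Morales and Krischer [3,4] modelled this experiment by a complex Ginzburg-Landau equation with a nonlinear global coupling that conserves the mean-field oscillation. They concluded that this coupling produces chimera states by itself, without diffusion.

That conclusion rests on simulations. So do the later studies of the origin [5], the Lyapunov spectra [6] and the bifurcation cascades [7] of these states, while the analytical theory concerns synchronized and two-cluster solutions [8]. To our knowledge, neither a stable nor a chaotic chimera has been proved to exist in this model.

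In this paper we prove both for the globally coupled ensemble:

1. For every number $M\ge3$ of single oscillators and every cluster size $n>2M$, an exponentially stable chimera exists on an open set of parameters where full synchrony is unstable. Its Floquet exponents are obtained explicitly.
2. For every shear $|c_2|>1$, stable chimeras exist with arbitrarily many single oscillators. An attracting, quantitatively desynchronized regime also exists at fixed parameters as the ensemble size $N\to\infty$.
3. For every $|c_2|\neq1$, including the value $-0.58$ used in Ref. [3], there are chaotic chimeras whose topological entropy grows at least in proportion to $N$.

## 2 Model system

The ensemble of Refs. [3,4] is

$$\dot W_k=W_k-(1+ic_2)|W_k|^2W_k-(1+i\nu)\langle W\rangle+(1+ic_2)\langle|W|^2W\rangle ,\tag{1}$$

where $\langle\cdot\rangle$ averages over $k=1,\dots,N$. With $W_k=e^{-i\nu t}z_k$ it becomes

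$$\dot z_k=f(z_k)-\langle f(z)\rangle,\qquad f(z)=(1+i\nu)z-(1+ic_2)|z|^2z .\tag{2}$$

The mean $\langle z\rangle=\eta$ is conserved and is the third parameter. Stability always means orbital stability at fixed $\eta$. We allow complex $\eta$, since a rotation makes it real. Complex conjugation reverses the signs of $c_2$ and $\nu$, so we take $c_2\ge0$.

A configuration with constant mean solves Eq. (2) exactly when $\dot z_k-f(z_k)$ is independent of $k$. The conservation law also gives

$$\dot z_k=f(z_k)-f(\eta)+\langle g(z)\rangle,\qquad g(z)=f(\eta)+Df(\eta)(z-\eta)-f(z).\tag{3}$$

As in Ref. [7], a chimera consists of one cluster of $n=N-M$ coinciding oscillators and of $M$ single oscillators, which we call the cloud. We write $Z$ for the cluster position, $\langle\cdot\rangle_M$ for the cloud average, $p=M/N$ and $q=M/n$. Then $Z=(1+q)\eta-q\langle z\rangle_M$, and small differences within the cluster obey $\dot\zeta=Df(Z)\zeta$.

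## 3 Theory of the forced oscillator

All oscillators feel the same force. We therefore begin with the well-studied planar equation [9]

$$\dot z=f(z)+F\tag{4}$$

for constant $F$, in two regimes where a stable equilibrium coexists with an oscillation.

### 3.1 Strong shear

Put $\epsilon=1/c_2$, $a=\nu/c_2>1$ and $\Omega=a-1$. After rescaling time by $c_2$,

$$f(z)=i\Omega z+\kappa(1-|z|^2)z,\qquad \kappa=i+\epsilon .$$

At $\epsilon=0$, Eq. (4) is Hamiltonian, and for small $F$ all orbits near the unit circle are closed. The radial displacement of the return map is thus $\epsilon$ times an analytic function. At $\epsilon=F=0$ this function is $2\pi r(1-r^2)/(a-r^2)$, which has a simple zero at $r=1$. Hence there is a cycle

$$h(\theta)=\sum_m h_me^{im\theta},\qquad \theta=\omega_ht,\quad h_1>0,$$

analytic in $(\epsilon,F,\bar F)$. By rotational symmetry, $h_m$ contains only monomials $F^l\bar F^{l'}$ with $l'-l=m-1$. In particular $h_m=O(|F|^{|m-1|})$, $h_1=1+O(|F|^2)$ and $\omega_h=\Omega+O(|F|^2)$.

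To find the leading coefficients, set $\epsilon=0$, treat $F$ and $\bar F$ as independent, and put $F=0$. Then $J=h\bar h-1$ is a power series in $\bar Fe^{i\theta}$ without constant term, and

$$\dot h=i(\Omega-J)h,\qquad \dot J=\bar Fh .$$

It follows that $\dot J=i(\Omega J-J^2/2)$. This logistic equation gives $h=e^{i\theta}(1-\varrho e^{i\theta})^{-2}$ with $\varrho=i\bar F/(2\Omega^2)$. Therefore

$$h_m=m\varrho^{m-1}\left[1+O(\epsilon+|F|^2)\right],\qquad m\ge1 .\tag{5}$$

We choose $F$ so that $R=\sqrt{a+\epsilon}$ is an equilibrium:

$$F=-f(R)=\epsilon R\,(i+R^2-1).$$

Then $|\varrho|$ is exactly of order $\epsilon$. Moreover

$$\operatorname{tr}Df(z)=2\epsilon(1-2|z|^2),\qquad \det Df(z)=(a-|z|^2)(a-3|z|^2)+O(\epsilon^2).\tag{6}$$

### 3.2 A Takens-Bogdanov point

Now fix any $c_2\ge0$. Write $1+ic_2=\sqrt{1+c_2^2}\,e^{i\phi}$ and $s=\sin\phi$. After rescaling time,

$$f(z)=(e^{i\phi}+i\beta)z-e^{i\phi}|z|^2z,\qquad \beta=(\nu-c_2)/\sqrt{1+c_2^2}.$$

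At $\beta=1/2$ and $z_0=1/\sqrt2$ we have $Df(z_0)\xi=(i\xi-e^{i\phi}\bar\xi)/2$. This map annihilates $v=e^{i(\phi/2-\pi/4)}$ and sends $-iv$ to $v$.

For $F=-f(z_0)$, substitution shows that Eq. (4) has the further equilibrium

$$\eta_0=z_0(1-ie^{i\phi})e^{-2i\phi},\qquad \eta_0^2=-i(1+s)e^{-3i\phi}.$$

Its Jacobian $L$ has trace $-2(1+2s)\cos\phi$ and determinant $(s+\frac12)^2$, so it is stable. From $Lv=[\,i/2-(1+2s)e^{i\phi}-(1+s)e^{-3i\phi}]v$ we obtain

$$K:=-\operatorname{Im}(\bar vLv)=(1+2s)^2\,\frac{c_2^2-1}{2(c_2^2+1)} .\tag{7}$$

To unfold the degenerate point, take $F=-f(z_*)$ with real $z_*$ near $z_0$, and let $\eta$ be the continuation of $\eta_0$, so that $F=-f(\eta)$. The trace and determinant of $Df(z_*)$ are local coordinates on the $(z_*,\beta)$ plane, because $\partial_{z_*}\mathrm{tr}\ne0$, $\partial_\beta\mathrm{tr}=0$ and $\partial_\beta\det=1$.

For $x=\operatorname{Re}\bar v(z-z_*)$, the coefficients of $x^2$ and $x\dot x$ in $\ddot x$ at the degenerate point are

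$$a_2=z_0(1+2s)\operatorname{Re}v>0,\qquad -\alpha a_2,\qquad\text{with }\alpha=\frac{8\cos\phi}{1+2s}>0 .$$

Setting $\det=-\delta^2$, $\mathrm{tr}=-\alpha\mu\delta^2$, $x=-\delta^2X/a_2$ and $\tau=\delta t$ gives

$$X''=X-X^2+\alpha\delta(X-\mu)X'+O(\delta^2).\tag{8}$$

The following facts about Eq. (8) are classical [10]. Let $H=X'^2/2-X^2/2+X^3/3$. For small $\delta>0$ and $\mu\in(6/7,1)$ there is a hyperbolic stable cycle, whose limiting level of $H$ runs from the separatrix to the center as $\mu$ increases. At some $\mu_0=6/7+O(\delta)$ there is a homoclinic loop, which splits with nonzero speed in $\mu$.

Let $h(t)$ now denote the cycle or the loop. Let $\chi(t)$ be the periodic, respectively decaying, solution of the adjoint variational equation. Define

$$\Gamma(\psi)=\int\chi(t)\cdot g(h(t+\psi))\,dt ,\tag{9}$$

with the integral taken over one period or over the real line.

For the loop, $\chi$ is normal to the separatrices, and with suitable normalization it tends to $\nabla H$ as $\delta\to0$.

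For the cycle we choose a level near the center, where the period satisfies $T'(H)>0$, and normalize $\chi\cdot\dot h=1$. In the coordinates (time along the orbit, $H$), the monodromy matrix has rows $(1,-T'+O(\delta))$ and $(0,\Lambda)$ with $0<1-\Lambda=O(\delta)$. Its left fixed vector is $(1,(-T'+O(\delta))/(1-\Lambda))$. So $\chi$ is asymptotically a negative multiple of $\nabla H$.

Finally,

$$\frac{d}{dt}g(h)=[Df(\eta)-Df(h)]\dot h=\dot x\,Lv+O(\delta^4),\qquad \dot x=O(\delta^3).$$

In the variables $(X,X')$ this vector is a positive multiple of $(0,KX')+O(\delta)$. Hence

$$\Gamma'(\psi)=C_\delta\left[K\int X'(\tau)X'(\tau+\delta\psi)\,d\tau+o(1)\right],\tag{10}$$

where $X$ is the limiting Hamiltonian orbit and $C_\delta\neq0$. For the cycle $C_\delta<0$, and the convergence holds with all derivatives once the period is normalized.

## 4 Results & Discussion

### 4.1 Stable chimera states

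Chimeras were first described for nonlocal coupling [11]. The exact and rigorous treatments known to us use networks with a prescribed structure, such as two populations or two stars [12–14]. Under global coupling, the coexistence of locked and drifting oscillators has been seen numerically and interpreted through the response of one oscillator to the common force [15–17]. We adopt this picture. The stability of drifting clouds has been computed semi-numerically in related models [18], and a recent exact reduction [19] covers isochronous oscillators without an additive force.

The difficulty is that a cloud can break into clusters through any of its harmonics. All of them must be controlled, although their rates differ by many orders in $\epsilon$.

**Result 1.** *Let $M\ge3$ and $n>2M$, and choose $a\ge3$ so large that $2qa^2<\Omega^2$. For all sufficiently large $c_2$ and $\nu=ac_2$, there is an $\eta=(1-p)\sqrt a+O(\epsilon)$ for which Eq. (2) has an exponentially stable periodic orbit*

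$$z_k=w(\omega t+2\pi k/M)\quad(k\le M),\qquad z_k=Z(\omega t)\quad(k>M),\tag{11}$$

*with $w=e^{i\theta}+O(\epsilon)$ and $Z=\sqrt a+O(\epsilon)$. The synchronized state is unstable. Both properties hold on an open set of parameters.*

In Eq. (1) the cluster has mean angular frequency $-\nu$, while the cloud drifts with $-c_2+O(1/c_2)$. We use the time scale of Section 3.1 and the standard cyclic-symmetry reduction for splay states [20].

**Linearization.** Let $P_j$ project onto the harmonics $m\equiv j \pmod M$. With $Z=(1+q)\eta-qP_0w$, the ansatz (11) is a solution if

$$\omega(w-Z)'-f(w)+f(Z)=0 .\tag{12}$$

Let $\mathcal U$ be the linearized flow of the cloud over the time $T/M$, $T=2\pi/\omega$, followed by cyclic relabelling. Then $\mathcal U^M$ is the monodromy matrix. An eigenvalue $e^{2\pi ij/M+\lambda T/M}$ of $\mathcal U$ corresponds to a perturbation

$$e^{\lambda t-2\pi ijk/M}\,\xi(\omega t+2\pi k/M).$$

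Here $\xi=(\xi^+,\xi^-)$ is $2\pi$-periodic and represents the complexified pair $(\delta z,\delta\bar z)$. It satisfies

$$(\lambda+\mathcal D+\mathcal B)\xi=0,\qquad \mathcal D=\omega\partial_\theta-Df(w),\qquad \mathcal B=q\,[\lambda+\omega\partial_\theta-Df(Z)]P_j .\tag{13}$$

All operators act from $H^1$ to $L^2$.

For $(w,Z,\omega)=(e^{i\theta},R,\Omega)$, Eq. (13) splits into finite blocks. On "pair $m$", that is $(\xi_m^+,\xi^-_{m-2})$, the operator $\lambda+\mathcal D$ is

$$\begin{pmatrix}\sigma+\kappa&\kappa\\ \bar\kappa&\sigma+\bar\kappa\end{pmatrix},\qquad \sigma=\lambda+i(m-1)\Omega,$$

with determinant $\sigma(\sigma+2\epsilon)$. For each $m\equiv j$, the term $\mathcal B$ links pairs $m$ and $m+2$ into a $4\times4$ block. These blocks are disjoint because $M\ge3$.

Put $ix=\lambda+im\Omega$ and eliminate $\xi^-_{m-2}$ and $\xi^+_{m+2}$. At $\epsilon=0$ the matrix acting on $(\xi_m^+,\xi_m^-)$ is $\mathcal G+B$, where

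$$\mathcal G=\begin{pmatrix}iG(x)&0\\0&-iG(-x)\end{pmatrix},\qquad B=iq\begin{pmatrix}x+a&a\\-a&x-a\end{pmatrix},\qquad G(x)=\frac{(x-\Omega)^2}{x-a}.$$

The $4\times4$ determinant is

$$\Delta(x)=(a^2-x^2)\det(\mathcal G+B)=(x^2-\Omega^2)^2+q(x^2-a^2)\left[(q+2)x^2+2\Omega^2\right].\tag{14}$$

We have $\Delta(0)=\Omega^2(\Omega^2-2qa^2)>0$, $\Delta(\Omega)<0$ and $\Delta(x)>0$ for $x\ge a$. The roots are therefore $\pm x_1,\pm x_2$ with

$$0<x_1<\Omega<x_2<a\le\tfrac32\Omega .\tag{15}$$

They are distinct modulo $M\Omega$, and none is a multiple of $\Omega$. For large $|m|$ the inverse blocks are $O(1/|m|)$.

**Existence.** Set $\eta=(1-p)R+ph_0$. At $\epsilon=0$, Eq. (12) is solved by $w=re^{i\theta}$, $\omega=a-r^2$. Its linearization at $r=1$ is the operator (13) with $j=\lambda=0$, which is invertible except on pair 1.

Prescribe a real coefficient $w_1=r$. The implicit function theorem then determines $\omega$ and the other harmonics so that Eq. (12) holds, except for the real part of its first harmonic. That remaining equation is

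$$b(r,\epsilon):=-\operatorname{Re}[f(w)]_1=0 .$$

At $w=re^{i\theta}$, the derivative of $[f(w)]_1$ with respect to the other harmonics vanishes. Hence $b=-\epsilon[r(1-r^2)+O(\epsilon)]$, which has a simple root near $r=1$.

Inserting $(h,\omega_h)$ into Eq. (12) leaves a residual $O(\epsilon^{M-1})$ that has no first harmonic. The derivative just mentioned is $O(\epsilon)$ there, so $b(h_1,\epsilon)=O(\epsilon^M)$. Since $\partial_rb\simeq2\epsilon$, we conclude that

$$(w,Z,\omega)=(h,R,\omega_h)+O(\epsilon^{M-1}).\tag{16}$$

At $\epsilon=0$, the eigenvalues of $\mathcal U$ are the four simple ones $e^{\pm ix_{1,2}T/M}$ and the double ones $e^{2\pi ij/M}$ with $j\not\equiv\pm1$. The latter come from the Jordan block of pair 1. By Eq. (15) these values are distinct, and they account for all $2M$ dimensions. It remains to follow them for $\epsilon>0$.

**The four collective modes.** Take $j=0$ and $\lambda$ near $\pm ix_{1,2}$. The left and right null vectors lie in the block $m=0$, whose harmonics are all even. The $O(\epsilon)$ deformation of $w$ shifts harmonics by odd numbers, so it has no first-order effect.

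Up to $O(\epsilon^2)$ and real corrections from $R^2-a$, the reduced determinant is

$$E=[G(x')+q(a+x'')]\,[G(-x')+q(a-x'')]-q^2a^2,$$

where $x'=x-i\epsilon$, $x''=x-i\epsilon d$ and $d=2a-1$. Thus, to first order,

$$\operatorname{Re}\lambda=-\epsilon\left[1+2\Omega\,\frac{E_{x''}}{E_{x'}+E_{x''}}\right].$$

With $y=a^2-x^2$ and $C=4q\Omega^2+q^2a^2$ one finds

$$\Delta=[(1+q)y-d]^2-Cy,\qquad E_{x''}=-\frac{2qx}{y}[(1+q)y-1],$$

and at a root $E_{x'}+E_{x''}=-2x\,\partial_y\Delta/y$. Therefore

$$\operatorname{Re}\lambda_{1,2}=-\epsilon\left[1\pm\frac{2\Omega q\,[(1+q)y_{1,2}-1]}{\sqrt{C^2+4(1+q)dC}}\right]+O(\epsilon^2).\tag{17}$$

The product of the roots shows that $(1+q)y_1>d>(1+q)y_2$. The first bracket thus exceeds 1. In the second, the subtracted term is less than $2\Omega q(d-1)/C=4q\Omega^2/C<1$. All four modes decay.

**The clustering modes.** By complex conjugation it suffices to treat $0\le j\le M/2$, $j\ne1$, with $\lambda$ near 0. Let $(\cdot,\cdot)$ be the Hermitian product averaged over $\theta$, and let $e_\pm=(e^{i\theta},\pm e^{-i\theta})/\sqrt2$.

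The bordered problem

$$(\lambda+\mathcal D+\mathcal B)\xi=\Phi e_+,\qquad (e_-,\xi)=1$$

has a unique analytic solution $(\xi,\Phi)$, and the exponents are the zeros of $\Phi(\lambda)$. At $\epsilon=0$ we have $\mathcal De_-=0$ and $\mathcal De_+=2ie_-$, so $\Phi=i\lambda^2/2$. By Weierstrass preparation,

$$\Phi=\left[\tfrac i2+O(\epsilon)\right](\lambda^2+b_1\lambda+b_0).$$

We now replace $(w,Z,\omega)$ by $(h,R,\omega_h)$. By Eq. (16) this changes $\Phi$ by $O(\epsilon^{M-1})$. Let $(\xi^0,\Phi^0)$ be the solution without $\mathcal B$. Let $\chi^0$ solve the adjoint problem $(\lambda+\mathcal D)^*\chi^0=\overline{\Phi^0}e_-$ with $(\chi^0,e_+)=1$. Then

$$\Phi-\Phi^0=(\chi^0,\mathcal B\xi).\tag{18}$$

The zeros of $\Phi^0$ are the Floquet exponents of $h$, namely $0$ and $-2\epsilon+O(\epsilon^2)$ by Eq. (6). Since $P_je_\pm=0$, both $P_j\chi^0$ and $P_j\xi$ are $O(\epsilon)$. So Eq. (18) is $O(\epsilon^2)$, and $b_1=2\epsilon+O(\epsilon^2)$.

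For $j=0$, time translation gives $b_0=0$ exactly. The trivial exponent is therefore simple and its partner is negative.

For $j\ge2$ we evaluate Eq. (18) at $\lambda=0$, where $\Phi^0=0$ and

$$\xi^0=\frac{(h',\bar h')}{\sqrt2\,ih_1}.$$

At $\epsilon=0$ and any small $F$, the operator $\operatorname{diag}(1,-1)\mathcal D$ is anti-Hermitian, so $\chi^0=\operatorname{diag}(1,-1)\xi^0$. Both vectors are analytic in $(\epsilon,F,\bar F)$. By rotational symmetry, the harmonic $m$ of their $\pm$ components is $O(|F|^{|m\mp1|})$. Hence $P_j\xi^0$ and $P_j\chi^0$ are $O(\epsilon^{j-1})$, and at $m=j$

$$\xi^0_j,\ \chi^0_j=\frac{jh_j}{\sqrt2}\,(1,0)+O(\epsilon^j).$$

The only other contribution of this order occurs at $m=-j$, and only when $2j=M$.

The difference $\xi-\xi^0$ solves the bordered problem with source $-\mathcal B\xi^0=O(\epsilon^{j-1})$. Up to $O(\epsilon^j)$ it can be computed from the blocks at $\epsilon=0$. This gives $\xi_j=(\mathcal G+B)^{-1}\mathcal G\xi_j^0$ at $x=j\Omega$. Matrix multiplication yields

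$$[B(\mathcal G+B)^{-1}\mathcal G]_{11}=iQ(x),\qquad Q(x)=q\,\frac{(x-\Omega)^2(x+a)\,[(x+\Omega)^2+qx^2]}{\Delta(x)} .$$

When $2j=M$, the term $m=-j$ contributes the same amount, by conjugation. The replacement error $O(\epsilon^{M-1})$ is negligible because $2j-2\le M-2$. With Eq. (5), the exponents therefore solve

$$\lambda^2+2\epsilon\lambda+\mu_j\,j^4|\varrho|^{2j-2}Q(j\Omega)=0,\tag{19}$$

up to relative errors $O(\epsilon)$ in the coefficients. Here $\mu_j=2$ if $2j=M$, and $\mu_j=1$ otherwise.

Since $j\Omega>a$, we have $Q(j\Omega)>0$ for every $j\ge2$. For $j=2$ both roots are of order $\epsilon$ and have negative real parts. For $j\ge3$ they are asymptotic to $-2\epsilon$ and to a negative multiple of $\epsilon^{2j-3}$. The errors cannot change these signs.

**The cluster and the synchronized state.** By Eq. (16), the monodromy matrix for differences within the cluster is $\exp T[Df(R)+O(\epsilon^2)]$. By Eq. (6), the matrix in brackets has negative trace and determinant $2a\epsilon+O(\epsilon^2)>0$. The cluster is thus stable.

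The synchronized state has Jacobian $Df(\eta)$. Since $p<1/3$, we have $a/3<|\eta|^2<a$, so its determinant is negative. Hyperbolicity gives openness in the parameters, which completes the proof. ∎

The condition on $q$ is sharp for this family. If $2qa^2>\Omega^2$, then $\Delta$ has an imaginary root and the orbit is unstable.

### 4.2 Moderate shear and large ensembles

In Result 1 the required shear depends on the ensemble. Equation (7) lets us fix $c_2$ if the cloud is a small fraction of the population.

**Result 2.** *Let $|c_2|>1$.*

*(a) For every $M\ge2$ there is an open set of $(\nu,\eta)$ in which Eq. (2) has an exponentially stable periodic chimera with $M$ single oscillators, for all sufficiently large $N$.*

*(b) For every $m_0\ge1$ and $\varepsilon_0>0$ there are $\nu$, $\eta$, $p_0>0$ and $M_0$ with the following property. Whenever $M\ge M_0$ and $M/N\le p_0$, there is a nonempty, open, forward-invariant set of states in which $n$ oscillators synchronize exponentially. The other $M$ stay away from them, near a cycle of period $T$. Their phases $\theta_k\in\mathbb R/T\mathbb Z$ satisfy*

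$$\limsup_{t\to\infty}\frac1t\int_0^t\sum_{m=1}^{m_0}|r_m|^2\,dt'\le\varepsilon_0,\qquad r_m=\langle e^{2\pi im\theta_k/T}\rangle_M .\tag{20}$$

Take the cycle of Section 3.2, and let $\gamma_m=\gamma_{-m}$ be the real parts of the Fourier coefficients of $-\Gamma'$. The limiting orbit $X$ is an affine function of $\mathrm{cn}^2$. Its Fourier coefficients are proportional to $m/\sinh(mb)$, where $b\to\infty$ at the center [21].

Since $K>0$, Eq. (10) shows that, up to a positive factor, $(\gamma_m)$ converges in $\ell^1$ as $\delta\to0$ to

$$\gamma_m^0=m^4/\sinh^2(mb)\quad(m\neq0),\qquad \gamma^0_0=0 .$$

We fix a level so close to the center that $\gamma_m^0$ decreases strictly for $m\ge1$.

For (a), note that the cluster contributes only $O(p^2)$ to $\langle g\rangle$ in Eq. (3). The averaged phase equation is

$$\dot\theta_k=1+\frac pT\langle\Gamma(\theta_l-\theta_k)\rangle_M .$$

A linearly stable locked solution of this equation continues, for small $p$, to an exponentially stable periodic orbit [22]. The nontrivial eigenvalues of the splay solution have real parts

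$$-\frac pT\Big(\sum_{m\equiv j}\gamma_m-\sum_{m\equiv0}\gamma_m\Big),\qquad j=1,\dots,M-1 .$$

These are negative for $\gamma^0$ by monotonicity, hence also for small $\delta$. The cluster is stable because $Z=\eta+O(p)$. This proves (a).

For (b) we need estimates uniform in $M$. Near the cycle, choose smooth coordinates in which Eq. (4) reads $\dot\theta=1$, $\dot\rho=-\lambda_c\rho$. Label the cloud in cyclic order, with gaps $d_k=\theta_{k+1}-\theta_k$ that sum to $T$. Consider the open set

$$|\rho_k|<C_1p,\qquad d_k>0,\qquad |\rho_{k+1}-\rho_k|<C_1p\,d_k ,$$

on which we also require the other $n$ oscillators to have diameter less than $p$, in a norm adapted to $Df(\eta)$.

By the conservation law, those $n$ oscillators lie within $O(p)$ of $\eta$, so their differences contract. The common force is

$$u=\langle g\rangle=p\,\langle g(h(\theta_l))\rangle_M+O(p^2).$$

It contributes $O(p)$ to $\dot\rho_k$. To the derivatives of $d_k$ and of $\rho_{k+1}-\rho_k$ it contributes $O(p)(d_k+|\rho_{k+1}-\rho_k|)$. For large $C_1$ and then small $p$, the contraction at rate $\lambda_c$ makes the set forward invariant, independently of $M$.

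Inside this set,

$$\frac{d}{dt}\ln d_k=\chi'(\theta_k)\cdot u+O(p\,d_k+p^2).$$

Hence $S=\langle\ln d_k\rangle_M$ obeys

$$\dot S=\frac p{M^2}\sum_{k,l}\chi'(\theta_k)\cdot g(h(\theta_l))+O(p/M+p^2).$$

The summand differs from $-\Gamma'(\theta_l-\theta_k)/T$ by $(\partial_{\theta_k}+\partial_{\theta_l})$ of a smooth periodic function. As $\dot\theta_k=1+O(p)$, this difference has time average $O(p)$. Since $S\le\ln(T/M)$ for all times,

$$\limsup_{t\to\infty}\frac1t\int_0^t\sum_{m\ge1}\gamma_m|r_m|^2\,dt'\le C_2\,(p+1/M).$$

Choose $\delta$ so small that $\gamma_*=\min_{1\le m\le m_0}\gamma_m$ is positive and the negative $\gamma_m$ sum in modulus to less than $\varepsilon_0\gamma_*/2$. Then choose $p_0$ and $M_0$ with $C_2(p_0+1/M_0)<\varepsilon_0\gamma_*/2$. Equation (20) follows. ∎

Equation (20) limits clustering within the cloud. If a fraction $\varphi$ of the cloud merged asymptotically, positivity of the Fejér kernel would give $\varphi^2\le(1+2\varepsilon_0)/(m_0+1)$.

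### 4.3 Chaotic chimera states

The incoherent oscillators of Ref. [3] are chaotic, and Refs. [6,7] study this chaos numerically. We construct chaotic chimeras from the homoclinic loop, near which coupled oscillators are known to dephase [23]. The construction is a version of Lin's method [24] with estimates uniform in $N$.

**Result 3.** *Let $|c_2|\ne1$. There are $\nu$, $\eta$ and constants $p_*,h_*>0$ with the following property. For all large $N$ and $M=3\lfloor p_*N/3\rfloor$, Eq. (2) has a compact invariant set on which $N-M$ oscillators form a transversally attracting cluster, and whose topological entropy is at least $h_*N$. On the orbits belonging to almost all of the itineraries defined below, no two cloud oscillators synchronize.*

**Coordinates.** At the loop, the saddle has eigenvalues $\lambda$ and $-\lambda_s$. Its trace $-\alpha\mu_0\delta^2$ is negative, so $\lambda_s>\lambda$. The ratio $\lambda_s/\lambda$ is continuous in $\delta$ and tends to 1 as $\delta\to0$. We can therefore fix a small $\delta$ for which this ratio is irrational and, by Eq. (10), $\Gamma'(0)\ne0$.

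By Sternberg's theorem [25], a smooth planar saddle with irrational eigenvalue ratio is smoothly conjugate to its linear part. Extend the linearizing coordinates $(x,y)$ along both branches of the loop, so that $(1,0)$ and $(0,1)$ both represent $h(0)$. The exit point $(1,y)$ is then identified with an entry point

$$(X_e(y),Y_e(y))=(C_ey+O(y^2),\,1+O(y)).$$

We may take $\chi=e^{-\lambda t}\,dx$ for $t>0$ and $\chi=C_ee^{\lambda_st}\,dy$ for $t<0$.

Let $V_\mu=f-f(\eta)$ and $\mu=\mu_0+p\hat\mu$. By Eq. (3), the cloud obeys

$$\dot z_k=V_{\mu_0}(z_k)+p\,u_k,\qquad u_k=\hat\mu\,\partial_\mu V(z_k)+\langle g\rangle_M+O(p).$$

The $u_k$ are bounded and Lipschitz in the maximum norm, uniformly in $M$. The splitting speed $K_0=\int\chi\cdot\partial_\mu V\,dt$ is nonzero.

**Itineraries.** Divide the cloud into triples. In each round $j\in\mathbb Z$, one member of each triple rests near the saddle and the other two fire, that is, run through the loop. No oscillator rests twice in a row. The set $S_j$ of firing oscillators has $2M/3$ elements, and exactly half of them belong to $S_{j+1}$.

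Fix a periodic itinerary and a small $\vartheta>0$. For $k\in S_j$, parametrize the firing times as $t_{k,j}=T_j+\tau_{k,j}$, with $T_0=0$ and

$$e^{-\lambda(T_{j+1}-T_j)}=p\vartheta\,b_j,\qquad \tfrac23\Gamma'(0)\,\tau_{k,j}=\vartheta\,\sigma_{k,j}.$$

The unknowns, periodic in $j$, range over the compact convex set

$$|b_j-1|\le\tfrac12,\qquad |\sigma_{k,j}|\le1,\qquad \sum_{k\in S_j}\sigma_{k,j}=0 .$$

**Piecewise solutions.** Between consecutive firing times $t_-<t_+$ of an oscillator we impose

$$x(t)=e^{-\lambda(t_+-t)}-p\int_t^{t_+}e^{\lambda(t-t')}u^x\,dt',$$

$$y(t)=Y_e\big(y(t_--0)\big)\,e^{-\lambda_s(t-t_-)}+p\int_{t_-}^te^{-\lambda_s(t-t')}u^y\,dt' ,$$

where $u^x,u^y$ are the components of $u_k$ in the chart.

For given bounded $u^x,u^y$, the recursion for the exit values of $y$ is a contraction, and these values are $O(p)$. The resulting paths stay near the loop and depend on $(u^x,u^y)$ with Lipschitz constant $O(p)$ in the supremum norm. Recomputing $u^x,u^y$ from the paths is therefore a contraction, uniformly in $M$ and in the itinerary.

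Its fixed point is periodic and solves the equations of motion except for a jump in $x$ at each firing time. The jumps depend continuously on the unknowns. Indeed, those of each Picard iterate do so by dominated convergence, and the iteration converges uniformly.

**Closing the jumps.** Since $\lambda_s>\lambda$, the jump at $t_{k,j}$ equals

$$e^{-\lambda(t_+-t_{k,j})}-p\int\chi(t-t_{k,j})\cdot u_k\,dt+o(p),$$

where $t_+$ is the next firing time. The first term is $O(p^2)$ if the oscillator rests in round $j+1$.

As $p\to0$, on bounded time windows around $T_j$, the firing oscillators tend uniformly to $h(t-t_{l,j})$ and the resting ones to the saddle. The jump divided by $p$ is thus

$$\vartheta b_j\mathbf 1_{k\in S_{j+1}}e^{-\lambda(\tau_{k,j+1}-\tau_{k,j})}-\hat\mu K_0-\frac1M\sum_{l\in S_j}\Gamma(\tau_{k,j}-\tau_{l,j})-\frac13\Gamma(\infty)+o(1).$$

Choose $\hat\mu$ so that $\hat\mu K_0+\frac23\Gamma(0)+\frac13\Gamma(\infty)=\vartheta/2$. After expanding $\Gamma$, all jumps vanish if

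$$b_j\mathbf 1_{k\in S_{j+1}}-\sigma_{k,j}=\tfrac12+E_{k,j},\qquad |E_{k,j}|\le C_3\vartheta+o(1)/\vartheta .\tag{21}$$

Take $\vartheta$ and then $p=p_*$ so small that $|E_{k,j}|\le1/7$, and fix $\mu$ accordingly. For large $N$ the ratio $M/N$ is close enough to $p_*$ that $|E_{k,j}|\le1/6$.

With $\bar E_j$ the mean of $E_{k,j}$ over $S_j$, Eq. (21) is equivalent to

$$b_j=1+2\bar E_j,\qquad \sigma_{k,j}=b_j\mathbf 1_{k\in S_{j+1}}-\tfrac12-E_{k,j}.$$

This is a continuous map of the convex set into itself. Brouwer's theorem gives a true periodic orbit for every periodic itinerary. The closure of these orbits is compact and invariant, and by taking limits it realizes every itinerary. The cluster is attracting because $Z=\eta+O(p)$.

**Entropy.** There are at least $(2^J-2)^{M/3}$ itineraries of period $J$. Each round lasts at most $T_+=\lambda^{-1}\ln(2/p\vartheta)$.

An oscillator is near $h(0)$ only around its firing times, and the rounds are well separated. Two orbits that stay within a small fixed distance on $[0,JT_++1]$ therefore have the same first $J$ rounds. Hence

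$$h_{\rm top}\ge\frac{M\ln2}{3T_+}\ge h_*N .\tag{22}$$

Finally, let the resting member of each triple be chosen independently at random between the two possibilities. Almost surely, for every pair of oscillators, there are infinitely many rounds in which one fires and the other rests. ∎

## 5 Conclusions & Outlook

That nonlinear global coupling alone supports chimera states, inferred from simulations in Ref. [3], is now proved for the ensemble (1). These states can be exponentially stable with any cloud fraction $M/N<1/3$, $M\ge3$, even where synchrony is unstable. They can also be extensively chaotic. Equations (10) and (19) identify the stabilizing mechanism: a displacement of the cloud forces a compensating displacement of the cluster, and the resulting force opposes clustering in each of the relevant harmonics.

The results have limits. The stable chimeras of Results 1 and 2(a) are periodic in the rotating frame, and the chaotic set of Result 3 is not shown to be an attractor. The thresholds for "large" and "small" are not quantified, and the particular pairs $(\nu,\eta)$ simulated in Ref. [3] are not covered. The stable orbits persist under weak diffusion on any finite lattice, with an approximately synchronized cluster, because they are hyperbolic and diffusion conserves the mean. The continuous medium, and a proof that a chimera can be both attracting and chaotic, remain open.

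## References

[1] M. R. Tinsley, S. Nkomo, K. Showalter, Nat. Phys. 8, 662 (2012).

[2] E. A. Martens, S. Thutupalli, A. Fourrière, O. Hallatschek, PNAS 110, 10563 (2013).

[3] L. Schmidt, K. Schönleber, V. García-Morales, K. Krischer, arXiv:1405.0414.

[4] L. Schmidt, K. Schönleber, K. Krischer, V. García-Morales, Chaos 24, 013102 (2014).

[5] L. Schmidt, K. Krischer, Phys. Rev. Lett. 114, 034101 (2015).

[6] K. Höhlein, F. P. Kemeth, K. Krischer, arXiv:1905.00218.

[7] S. W. Haugland, A. Tosolini, K. Krischer, Nat. Commun. 12, 5634 (2021).

[8] L. Schmidt, K. Krischer, arXiv:1407.1711.

[9] P. Glendinning, M. Proctor, Int. J. Bifurcation Chaos 3, 1447 (1993).

[10] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory* (Springer), Chapter 8.

[11] Y. Kuramoto, D. Battogtokh, Nonlinear Phenom. Complex Syst. 5, 380 (2002).

[12] D. M. Abrams, R. Mirollo, S. H. Strogatz, D. A. Wiley, Phys. Rev. Lett. 101, 084103 (2008).

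[13] C. Bick, P. Ashwin, Nonlinearity 29, 1468 (2016).

[14] J. Eldering, J. S. W. Lamb, T. Pereira, E. Roque dos Santos, Nonlinearity 34, 5344 (2021).

[15] H. Daido, K. Nakanishi, Phys. Rev. Lett. 96, 054101 (2006).

[16] G. C. Sethia, A. Sen, Phys. Rev. Lett. 112, 144101 (2014).

[17] A. Yeldesbay, A. Pikovsky, M. Rosenblum, Phys. Rev. Lett. 112, 144103 (2014).

[18] P. Clusella, A. Politi, Phys. Rev. E 99, 062201 (2019); C. R. Laing, arXiv:1908.09938.

[19] K. Tokunaga, arXiv:2608.04000.

[20] D. G. Aronson, M. Golubitsky, J. Mallet-Paret, Nonlinearity 4, 903 (1991); S. H. Strogatz, R. E. Mirollo, Phys. Rev. E 47, 220 (1993).

[21] NIST Digital Library of Mathematical Functions, §22.11.

[22] P. Ashwin, J. W. Swift, J. Nonlinear Sci. 2, 69 (1992); K. Okuda, Physica D 63, 424 (1993).

[23] S. K. Han, C. Kurrer, Y. Kuramoto, Phys. Rev. Lett. 75, 3190 (1995).

[24] X.-B. Lin, Proc. Roy. Soc. Edinburgh A 116, 295 (1990).

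[25] S. Sternberg, Amer. J. Math. 80, 623 (1958).
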